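\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathcal]{eucal}
\usepackage[colorlinks]{hyperref}

\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\br}{\vspace{3 mm}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Digit counting and multipliers]
{Digit counting and multipliers for strict ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of E. Glasner's theorem that every
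multiplier for strict ergodicity is constant. The proof shifts the argument of
a function by the number of digits equal to $1$ in a suitable expansion of that
argument. Glasner's theorem makes the same assertion for multipliers within
the algebra $\Dcal$ of distal functions. We show that this second assertion is
false, and that the multipliers within $\Dcal$ are exactly the limit periodic
functions.
\end{abstract}

\maketitle

\section{Introduction}

Two strictly ergodic functions on $\Z$ may together generate a flow with many
invariant measures. In \cite{G} Glasner studied the functions which can safely
be combined with all the others. His main theorem \cite[Theorem 3.3]{G} states
that these are just the constants, both in general and within the class of
distal functions. We prove the first statement by an explicit construction.
The second is false as it stands, so we disprove it and prove the correct
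version.

\br

By a {\em flow} we mean a compact Hausdorff space with a homeomorphism, denoted
by $T$. It is {\em strictly ergodic} if it is minimal and carries only one
invariant probability measure. It is {\em distal} if the orbit closure of a
pair of distinct points never meets the diagonal. A {\em pointed flow}
$(X,x_0)$ is one in which $x_0$ has a dense orbit, and the functions
$n \mapsto F(T^nx_0)$, $F \in C(X)$, are said to {\em come from} it. The
{\em join} $(X,x_0) \vee (Y,y_0)$ is the orbit closure of $(x_0,y_0)$ in
$X \times Y$. For $f \in \ell^\infty(\Z)$ let $X_f \subset \C^\Z$ be the orbit
closure of $f$ under the shift $(Tf)(n) = f(n+1)$, with base point $f$. We call
$f$ strictly ergodic, or distal, when $X_f$ is so.

A pointed flow is a {\em multiplier} if its join with every strictly ergodic
pointed flow is strictly ergodic. It is a {\em multiplier within $\Dcal$} if
its join with every strictly ergodic distal pointed flow is strictly ergodic
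and distal. Let $\Scal_0$ and $\Scal_0^d$ be the sets of functions $f$ for
which $X_f$ has these respective properties. In this notation the theorem of
\cite{G} reads $\Scal_0 = \Scal_0^d = \C$.

In Section \ref{sec-const} we prove that $\Scal_0 = \C$. The argument in
\cite{G} combines three results: Lehrer's topologically mixing version of the
Jewett--Krieger theorem \cite{L}, the identification of the multipliers for
minimality with the point distal functions, and the disjointness of point
distal flows from minimal weakly mixing ones. We use none of these. We compare
$f(n)$ with $f(n+s(n))$, where $s(n)$ counts certain digits of $n$, and the only
tool is the uniform convergence of ergodic averages.

In Sections \ref{sec-per} and \ref{sec-lp} we prove that
$$
\Scal_0^d = \Pcal,
$$
where $\Pcal$ is the algebra of {\em limit periodic} functions, the uniform
limits of periodic functions. Thus $(-1)^n$ is a multiplier within $\Dcal$.
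The conclusion of \cite{G} remains true when $X_f$ has no nontrivial finite
factor. Like the corresponding part of \cite{G}, these two sections use
Furstenberg's structure theorem. At the end we recover the results of Salehi
\cite{S} and Glasner on the position of the Weyl algebra in $\Dcal$. The
examples on self-joinings and nil-flows in \cite{G} are not treated here.

\begin{rmk}
\begin{enumerate}
\item
The plan of finding a strictly ergodic flow which contains the given one
measurably, but not topologically, is Glasner's. Doing this with a measurable
coboundary goes back to Furstenberg \cite{F61}; see also Veech \cite{V} and
Robinson \cite{R}. Sums of functions of single digits are familiar as
cocycles of product type over an odometer; see e.g. \cite{ALV}.
\item
Lemma \ref{lem-conn} is due to McMahon and Wu \cite{MW}, and its last step is
an argument of Sacker and Sell \cite{SS}; see also \cite{MWW}. We include a
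proof because the correction to \cite{G} depends on it. The use of generic
points in Theorem \ref{thm-count} follows \cite{F61}.
\end{enumerate}
\end{rmk}

We end the introduction with notation and some standard facts (see \cite{A},
\cite{O}). We write $e(t) = e^{2\pi i t}$, and $\E$ for the average over a
finite set. A function on $\Z$ has a {\em uniform mean} if its averages over
intervals converge to a constant as the length grows, uniformly in the position
of the interval. A pointed flow is uniquely ergodic iff every function coming
from it has a uniform mean, and then the ergodic averages of continuous
functions converge uniformly. It is minimal iff the base point returns to each
of its neighborhoods with bounded gaps. Distal pointed flows are minimal, and
products of distal flows are distal.

Strict ergodicity and distality pass to factors and to inverse limits. It
follows that $\Scal_0$ and $\Scal_0^d$ are closed, shift invariant
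$*$-subalgebras of $\ell^\infty(\Z)$, and that a pointed flow is a multiplier
(within $\Dcal$) iff all the functions coming from it are. Joining with the one
point flow shows that multipliers of either kind are strictly ergodic.

\section{$\Scal_0$ contains only the constants}\label{sec-const}

\begin{thm}\label{thm-const}
Every multiplier for strict ergodicity is constant: $\Scal_0 = \C$.
\end{thm}

We first describe the digits. Fix an odd integer $q \geq 3$ and put
$$
P_0 = 1, \qquad P_k = q^k P_{k-1}, \qquad I_k = \{n \in \Z : |n| < P_k/2\}.
$$
Every integer has a unique finite expansion
$$
n = \sum_{k \geq 1} d_k(n) P_{k-1}, \qquad d_k(n) \in \Z, \quad |d_k(n)| < q^k/2 .
$$
The interval $I_k$ consists of the integers whose digits after the $k$th
vanish, and $P_k\Z$ of those whose first $k$ digits vanish. For $l \geq k$ the
interval $I_l$ is the disjoint union of the blocks $m + I_k$ with
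$m \in M_{k,l} := I_l \cap P_k\Z$. Let
$$
s(n) = \#\{k : d_k(n) = 1\}, \qquad \ep_k = \sum_{j>k} q^{-j}.
$$
Then
\begin{equation}\label{add}
s(m+r) = s(m) + s(r) \qquad (m \in P_k\Z, \ r \in I_k).
\end{equation}
Since the $j$th digit has $q^j$ possible values, we also have
\begin{equation}\label{rare}
\#\{m \in M_{k,l} : s(m) \neq 0\} \leq \ep_k \cdot \# M_{k,l}.
\end{equation}

\begin{lem}\label{lem-shift}
Let $(X,x_0)$ be a pointed flow on which $T^{q^j}$ is strictly ergodic for
every $j \geq 0$, and let $F : X \to [0,1]$ be continuous. Then the function
$g(n) = F(T^{n+s(n)}x_0)$ is strictly ergodic.
\end{lem}

\begin{proof}
Let $\mu$ be the $T$-invariant measure. Each $P_k$ is a power of $q$, so $\mu$
is also the only $T^{P_k}$-invariant measure. Put $g_x(n) = F(T^{n+s(n)}x)$.
The map $x \mapsto g_x$ is continuous from $X$ to $\Omega = [0,1]^\Z$, and by
\eqref{add}
\begin{equation}\label{block}
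T^m g_x \text{ agrees with } g_{T^{m+s(m)}x} \text{ on } I_k
\qquad (m \in P_k\Z).
\end{equation}

{\em Unique ergodicity.} Let $\phi : \Omega \to [0,1]$ be continuous and depend
only on the coordinates in $[-b,b]$. Such functions span a dense subspace of
$C(\Omega)$, so it suffices to show that $\phi(T^ng)$ has a uniform mean. Set
$\phi_k(x) = \E_{r \in I_k} \phi(T^r g_x)$. By \eqref{block},
\begin{equation}\label{avg}
\Bigl| \E_{r \in I_k} \phi(T^{m+r} g_x) - \phi_k(T^{m+s(m)}x) \Bigr|
\leq \frac{2b}{P_k} \qquad (m \in P_k\Z).
\end{equation}
Averaging over $m \in M_{k,l}$ and using \eqref{rare} we get
$$
\Bigl| \phi_l(x) - \E_{m \in M_{k,l}} \phi_k(T^m x) \Bigr|
\leq \frac{2b}{P_k} + \ep_k .
$$
As $l \to \infty$ the average on the left tends to $\int \phi_k \, d\mu$,
uniformly in $x$. The right side tends to $0$ as $k \to \infty$. Hence $\phi_l$
converges uniformly to a constant $a$. By \eqref{avg}, for large $k$ the
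average of $\phi(T^ng)$ over every block $m + I_k$, $m \in P_k\Z$, is close to
$a$. Every interval is a union of such blocks and at most $2P_k$ further
points, so $a$ is a uniform mean.

{\em Minimality.} Let $V$ be an open neighborhood of $g$ defined by the
coordinates in $[-b,b]$. The open set $U = \{x : g_x \in V\}$ contains $x_0$,
so $\mu(U) > 0$. Fix $k$ with $[-b,b] \subset I_k$ and $\ep_k < \mu(U)$. By
unique ergodicity of $T^{P_k}$ there is $l$ such that, for every $x$, the
proportion of $m \in M_{k,l}$ with $T^m x \in U$ exceeds $\ep_k$. By
\eqref{rare} one of these $m$ has $s(m) = 0$, and then $T^m g_x \in V$ by
\eqref{block}. Again by \eqref{block}, for each $m' \in P_l\Z$ the sequence
$T^{m'}g$ agrees with some $g_x$ on $I_l$, which contains $m + I_k$ for all
$m \in M_{k,l}$. So every block $m' + I_l$ contains a time at which $g$ returns
to $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-const}]
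Suppose that $(X,x_0)$ is a multiplier with more than one point. If some power
of $T$ is not minimal, then $T$ permutes its minimal sets cyclically, and we
replace $X$ by the resulting finite factor. In either case there are
arbitrarily large odd $q$ for which all the maps $T^{q^j}$ are minimal; in the
finite case take $q$ prime to $\# X$. For such $q$ and $P = q^j$, the join of
$X$ with the cycle $\Z/P\Z$ is the whole product, and this is uniquely ergodic
because $X$ is a multiplier. Every $T^P$-invariant measure $\nu$ on $X$ gives
an invariant measure $P^{-1}\sum_{i=0}^{P-1} T^i\nu \times \delta_i$ on the
product, so $\nu$ is unique. Thus Lemma \ref{lem-shift} applies.

Take a nonconstant continuous $F : X \to [0,1]$ and put $f(n) = F(T^nx_0)$.
Since $X$ is strictly ergodic and $F \circ T \neq F$, the function
$|f(n) - f(n+1)|$ has a uniform mean $\delta > 0$. Choose $q$ as above with
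$2\ep_0 = 2/(q-1) < \delta$. The function $g(n) = f(n+s(n))$ is strictly
ergodic, so $(X,x_0) \vee (X_g,g)$ is strictly ergodic and $|f-g|$ has a
uniform mean.

On the other hand, by \eqref{add} and \eqref{rare} we have $s = 0$ on $I_l$ and
$s = 1$ on $P_l + I_l$, in each case apart from a proportion at most $\ep_0$ of
the points. Therefore
$$
\E_{I_l} |f-g| \leq \ep_0, \qquad
\liminf_{l \to \infty} \E_{P_l + I_l} |f-g| \geq \delta - \ep_0 > \ep_0,
$$
a contradiction.
\end{proof}

\section{Periodic functions are multipliers within $\Dcal$}\label{sec-per}

A homomorphism $V \to Y$ of metric minimal flows is {\em almost periodic} if
for every $\ep > 0$ there is $\delta > 0$ such that two points of one fiber at
distance less than $\delta$ stay at distance less than $\ep$ at all times. We
need the following classical facts (see \cite{F63}, \cite{A}, \cite{dV}).

\begin{thm}\label{thm-fur}
Let $W \to Y$ be a homomorphism of metric minimal distal flows.
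\begin{enumerate}
\item[(i)] It is an open map.
\item[(ii)] Among the intermediate factors $W \to V \to Y$ with $V \to Y$
almost periodic there is a largest one. If $W \to Y$ is not injective, then for
this factor $V \to Y$ is not injective.
\item[(iii)] If $V \to Y$ is almost periodic, there are a metric minimal flow
$\tilde V$, a compact group $K$ acting freely on $\tilde V$ by automorphisms
(on the right), and a closed subgroup $H$, such that $V \to Y$ is the map
$\tilde V/H \to \tilde V/K$. Its fibers are homeomorphic to $K/H$.
\end{enumerate}
\end{thm}

We write $K^0$ for the identity component of $K$. The group $K/K^0$ is
profinite, so $K/H$ is totally disconnected iff $K^0 \subset H$.

\begin{lem}[McMahon--Wu]\label{lem-conn}
Let $W \to Y$ be as above, and let $Y'$ be the largest almost periodic
extension of $Y$ in $W$. Then the fibers of $W \to Y'$ are connected.
\end{lem}

\begin{proof}
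Collapsing the components of these fibers (the monotone--light factorization)
gives homomorphisms $W \to W' \to Y'$, the second of which has totally
disconnected fibers. Suppose that it is not injective. Then it factors through
a noninjective almost periodic extension $V = \tilde V/H \to Y' = \tilde V/K$.
Since $W' \to V$ is open, $K/H$ is an open image of a compact totally
disconnected space, and so is totally disconnected. Hence $H$ lies in a proper
open subgroup of $K$, and after enlarging $H$ we may assume that it is open.
Now $K \setminus H$ is compact, so distinct points in a fiber of $V \to Y'$ are
at distance at least some $\eta > 0$.

Given $0 < \ep < \eta$, choose $0 < \ep' < \ep$ such that $d(v,v') < \ep'$
implies $d(T^{\pm1}v, T^{\pm1}v') < \ep$. By compactness there is $\theta > 0$
such that pairs with $\ep' \leq d(v,v') \leq \ep$ have images in $Y'$ at
distance at least $\theta$. Let $v,v'$ lie over the same point of $Y$. If they
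are close enough, then $d(v,v') < \ep'$, and their images in $Y'$ stay at
distance less than $\theta$ at all times. So $d(T^nv,T^nv')$ can neither enter
the interval $[\ep',\ep]$ nor jump over it. Thus $V \to Y$ is almost periodic,
contrary to the maximality of $Y'$.
\end{proof}

\begin{thm}\label{thm-count}
A metric minimal distal flow $W$ with at most countably many ergodic measures
is uniquely ergodic.
\end{thm}

\begin{proof}
Consider the uniquely ergodic factors $Y$ of $W$ for which $W \to Y$ has
connected fibers. The largest equicontinuous factor is one of them, by Lemma
\ref{lem-conn} applied over the one point flow. Both conditions pass to the
inverse limit of a chain, since a nested intersection of compact connected sets
is connected. So there is a maximal such $Y$. Let
$Y' = \tilde V/H \to Y = \tilde V/K$ be its largest almost periodic extension
in $W$. The space $K/H$ is connected, being an image of a fiber of $W \to Y$.

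Let $m$ and $m'$ be ergodic measures on $\tilde V$. Both project to the
invariant measure of $Y$, so some fiber of $\tilde V \to Y$ contains a generic
point for each of them. These points have the form $v$ and $vk$ with $k \in K$,
whence $m'$ is the translate $mk$. Ergodic measures on a factor lift to ergodic
measures. The ergodic measures on $Y'$ are therefore exactly the images of the
measures $mk$, and the image of $mk$ depends continuously on the coset $kH$. So
they form a connected set. This set is countable, because its members lift to
ergodic measures on $W$, and hence it is a single point.

Thus $Y'$ is uniquely ergodic, and $W \to Y'$ has connected fibers by Lemma
\ref{lem-conn}. Maximality gives $Y' = Y$, and Theorem \ref{thm-fur}(ii) gives
$Y = W$.
\end{proof}

\begin{cor}\label{cor-per}
$\Pcal \subset \Scal_0^d$. In particular $\Scal_0^d \neq \C$.
\end{cor}

\begin{proof}
As $\Scal_0^d$ is closed, it suffices to show that $W = X \vee \Z/r\Z$ is
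uniquely ergodic whenever $X$ is strictly ergodic and distal. Since $X$ is the
inverse limit of its metric factors, we may assume that it is metric. The flow
$W$ is distal and minimal. Each of its invariant probability measures projects
to the invariant measure $\mu$ of $X$, and so is dominated by the product of
$\mu$ with counting measure, which has mass $r$. Distinct ergodic measures are
mutually singular, so there are at most $r$ of them. Now apply Theorem
\ref{thm-count}.
\end{proof}

\begin{rmk}
The proof in \cite{G} excludes the functions $e(n\beta)$ from $\Scal_0^d$ by
means of \cite[Theorem 3.5]{G}, which is stated for all real $\beta$. The skew
product constructed there is measurably conjugate to the rotation of $\T^2$ by
$(\alpha,\beta)$. For rational $\beta$ this rotation is not ergodic, so the
skew product is not strictly ergodic. Corollary \ref{cor-per} shows that no
other distal flow can take its place.
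\end{rmk}

\section{Multipliers within $\Dcal$ are limit periodic}\label{sec-lp}

\begin{thm}\label{thm-lp}
$\Scal_0^d = \Pcal$.
\end{thm}

Let $\Zh = \varprojlim \Z/r\Z$, with the map $z \mapsto z+1$ and base point
$0$. This flow is metric, strictly ergodic and distal, and the functions coming
from it are those of $\Pcal$. Put $Y_f = (X_f,f) \vee (\Zh,0)$. Call $f$
{\em circular} if $f \neq 0$ and $(\lambda f,0) \in Y_f$ for every $\lambda$ of
modulus one. For example, $e(n\beta)$ is circular for irrational $\beta$,
because the points $(n\beta,n)$ are dense in $\T \times \Zh$. For a circular
function we can replace the shifts of Section \ref{sec-const} by slow changes
of phase.

\begin{lem}\label{lem-twist}
Let $f$ be circular, with $Y_f$ strictly ergodic and distal. Then there is a
strictly ergodic distal function $g$ such that $|f-g|$ has no uniform mean. In
particular $f \notin \Scal_0^d$.
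\end{lem}

\begin{proof}
We may assume that $|f| \leq 1$. Let $\delta > 0$ be the uniform mean of $|f|$,
and choose an odd $q \geq 9$ such that $\ep := 4/(q-2) < \delta/2$. With the
digits of Section \ref{sec-const} put
$$
u_k(n) = \tfrac12 \max\bigl\{0, \ 1 - 2^{-k}|d_k(n) - 2^k|\bigr\},
\qquad u = \sum_{k \geq 1} u_k .
$$
Each $u_k$ is periodic, and so extends continuously to $\Zh$. It vanishes
unless $0 < d_k(n) < 2^{k+1}$, and in particular at both extreme values of
$d_k$. Hence $|u_k(z+1) - u_k(z)| \leq 2^{-k-1}$, and the function
$$
c(z) = \sum_{k \geq 1} \bigl(u_k(z+1) - u_k(z)\bigr)
$$
is continuous on $\Zh$. The Haar measures of the sets $\{u_k \neq 0\}$ add up
to at most $\sum_k 2^{k+1}q^{-k} = \ep$. By the Borel--Cantelli lemma the sum
defining $u$ has finitely many nonzero terms at each point of an invariant
Borel set of full measure. On this set, and also on $\Z$, we have
$c(z) = u(z+1) - u(z)$.

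As $f$ is circular, $Y_f$ is invariant under the maps
$(y,z) \mapsto (\lambda y,z)$, $|\lambda| = 1$. So
$$
S(y,z) = \bigl(e(c(z))\,Ty, \ z+1\bigr)
$$
is a homeomorphism of $Y_f$. It is distal: points with different $z$ remain
apart, and points with the same $z$ move as they do under $T$, up to a common
scalar of modulus one. Every $S$-invariant probability measure projects to Haar
measure on $\Zh$. The Borel bijection $(y,z) \mapsto (e(-u(z))y,z)$, defined
over the set of full measure above, conjugates $S$ to $T$, and so carries every
such measure to the unique $T$-invariant one. Hence $S$ is uniquely ergodic.
Since $S^n(f,0) = (e(u(n))T^nf, n)$, the function $g(n) = e(u(n))f(n)$ is
strictly ergodic and distal.

Finally, $u = 0$ on $I_l$ and $u = \frac12$ on $2^{l+1}P_l + I_l$, in each case
apart from a proportion at most $\ep$ of the points. The averages of $|f-g|$
over the first intervals are at most $2\ep$. Over the second they have lower
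limit at least $2\delta - 2\ep > 2\ep$.
\end{proof}

\begin{lem}\label{lem-circ}
If $\Scal_0^d \neq \Pcal$, then $\Scal_0^d$ contains a circular function.
\end{lem}

\begin{proof}
Note first that a multiplier $(V,v_0)$ within $\Dcal$ remains one when $v_0$ is
replaced by any other point $v$. Indeed, if $(Y,y)$ is strictly ergodic and
distal, then $(V,v) \vee (Y,y)$ is minimal and contains a point $(v_0,y')$, so
it equals $(V,v_0) \vee (Y,y')$.

Let $f_0 \in \Scal_0^d \setminus \Pcal$ and $X = Y_{f_0}$. By Corollary
\ref{cor-per}, $X$ is a multiplier within $\Dcal$, and the projection
$X \to \Zh$ is not injective. If $X$ has a continuous eigenfunction with
eigenvalue $e(\beta)$, $\beta$ irrational, then $e(n\beta)$ is the required
function. Otherwise $\Zh$ is the largest equicontinuous factor of $X$, and by
Lemma \ref{lem-conn} the fibers of $X \to \Zh$ are connected. Theorem
\ref{thm-fur} then gives a factor $V = \tilde V/H$ of $X$, with
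$\tilde V/K = \Zh$, such that $K/H$ is connected and has more than one point.
Thus $K^0 \not\subset H$.

Let $\sigma : \tilde V \to V$ be the quotient map and fix $v_0 \in \tilde V$
over $0 \in \Zh$. Let $L \subset C(\tilde V)$ be the closed linear span of the
functions $v \mapsto F(\sigma(vk))$, where $F \in C(V)$ and $k \in K$. By the
first paragraph, $n \mapsto \Phi(T^nv_0)$ belongs to $\Scal_0^d$ for every
$\Phi \in L$. The group $K$ acts on $L$, and $K^0$ acts nontrivially. By the
Peter--Weyl theorem $K^0$ acts nontrivially on a finite dimensional invariant
subspace of $L$. Its image there is a nontrivial compact connected Lie group,
and so contains a circle. Hence there are $k \in K$, a nonzero $\Phi \in L$,
and a number $\lambda$ of modulus one, not a root of unity, with
$\Phi(vk) = \lambda\Phi(v)$ for all $v$.

Put $f(n) = \Phi(T^nv_0)$. Then $f \in \Scal_0^d$, and $f \neq 0$ because
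$\tilde V$ is minimal. The homomorphism $\tilde V \to Y_f$ which sends $v_0$ to
$(f,0)$ sends $v_0k^j$ to $(\lambda^j f,0)$. The powers of $\lambda$ are dense
in the circle, so $f$ is circular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lp}]
If $f \in \Scal_0^d$ then $Y_f$ is strictly ergodic and distal. So by Lemma
\ref{lem-twist} no member of $\Scal_0^d$ is circular, and Lemma \ref{lem-circ}
gives $\Scal_0^d = \Pcal$.
\end{proof}

The {\em Weyl algebra} $\Wcal$ is the closed linear span of the functions
$e(p(n))$, where $p$ is a real polynomial. Let $\Scal^d$ be the set of strictly
ergodic distal functions.

\begin{cor}[\cite{S}, \cite{G}]
The flow corresponding to $\Wcal$ is strictly ergodic, $\Scal^d$ is not a
vector space, and $\Wcal \subsetneq \Scal^d \subsetneq \Dcal$.
\end{cor}

\begin{proof}
The functions $e(p(n))$ are distal, and they have uniform means by the uniform
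version of Weyl's equidistribution theorem (see \cite{F61}). Both properties
pass to their closed span, which gives the first claim. Apply Lemma
\ref{lem-twist} to $f(n) = e(n\beta)$ with $\beta$ irrational. Then
$f \in \Wcal$ and $g \in \Scal^d$, while $f-g$ is distal and not strictly
ergodic. In particular $g \notin \Wcal$.
\end{proof}

\end{document}
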